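\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
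\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Exceptional objects on Fano threefolds of genus 4]{Exceptional objects on Fano threefolds of genus 4 lying on a singular quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\pP^5$ be a smooth complete intersection of a quadric $Q$ and a cubic. We prove that if $Q$ is singular, then every exceptional object of $D^b(X)$ is a shift of a line bundle. Hence $X$ has an exceptional pair if and only if $Q$ is smooth. The main step is to show that the spherical objects in the orbit of the structure sheaf have the same cohomology on all normal surfaces of type $(2,3)$ whose quadric has rank at least $4$, including cones over canonical curves.
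\end{abstract}

\maketitle

\section{Introduction}

Exceptional objects go back to Beilinson's description of $D^b(\pP^n)$ \cite{Be} and to the work of Dr\'ezet and Le Potier on $\pP^2$ \cite{DL}. They give the simplest semiorthogonal components of a derived category, and mirror symmetry relates them to the nodes in the fibres of a Landau--Ginzburg model.

\begin{defn}
An object $E\in D^b(X)$ is \emph{exceptional} if $\RHom(E,E)=\C$. Two exceptional objects form an \emph{exceptional pair} $(E_1,E_2)$ if $\RHom(E_2,E_1)=0$.
\end{defn}

Kuleshov and Orlov \cite{KO} described all exceptional objects on del Pezzo surfaces. On a Fano threefold the main tool is restriction to an anticanonical K3 surface. With it Polishchuk \cite{Po} showed that exceptional sheaves are locally free when $b_2=1$ and $-K$ is very ample. Nordskova and Van den Bergh \cite{NV} classified the full exceptional collections on $\pP^3$, the quadric, $V_5$ and $V_{22}$. These results concern sheaves or full collections, and do not describe an arbitrary exceptional complex.

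We consider the prime Fano threefolds of genus $4$, which are the smooth complete intersections $X\subset\pP^5$ of a quadric $Q$ and a cubic. The quadric is smooth or has rank $5$. If it is smooth, a spinor bundle and $\cO_X$ form an exceptional pair \cite{KP}. Problem 23 of \cite{JS} asks whether, conversely, the existence of an exceptional pair forces $Q$ to be smooth. Przyjalkowski \cite{Pr} records the expectation that the maximal length of an exceptional collection drops to $1$ on special members of this family, in agreement with the Landau--Ginzburg model. The upper bound given there is $4$. We answer the question affirmatively by finding all exceptional objects when $Q$ is singular.

We begin with the hyperplane sections. Call $S\subset\pP^4$ a \emph{sextic} if it is a normal complete intersection of a cubic and a quadric of rank at least $4$. Let $G$ be the group of words in the shift, the functor $\tau=-\otimes\cO(1)$ and the spherical twist $T$ along $\cO$. A word $g\in G$ defines an object $g(\cO_S)$ on every sextic.

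\begin{thm}\label{A}
For $g\in G$, the dimensions $h^i(S,g(\cO_S))$ do not depend on the sextic $S$. If $g(\cO_S)\cong g'(\cO_S)$ on one sextic, then this holds on all sextics.
\end{thm}

The singularities of a sextic need not be rational. In particular we can degenerate to a cone, which gives the following.

\begin{thm}\label{B}
Let $B$ be a smooth hyperplane section of a sextic $S$, lying on a smooth quadric surface. Then $g(\cO_S)|_B$ depends only on $g$ and $B$.
\end{thm}

We use these restrictions to compare an exceptional object with some $g(\cO)$ along a whole pencil of hyperplane sections, and obtain the main result.

\begin{thm}\label{main}
Let $X\subset\pP^5$ be a smooth complete intersection of a quadric $Q$ and a cubic. If $Q$ is singular, then every exceptional object of $D^b(X)$ is isomorphic to $\cO_X(k)[n]$ for some $k,n\in\Z$. Consequently $D^b(X)$ contains an exceptional pair if and only if $Q$ is smooth.
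\end{thm}

In particular, for singular $Q$ the Kuznetsov component $\cO_X^\perp$ contains no exceptional object.

The proof relies on the work of Bayer and Bridgeland \cite{BB} on K3 surfaces of Picard rank $1$. The idea of comparing the members of an anticanonical pencil on its base curve appears in the construction of Mukai bundles by Bayer, Kuznetsov and Macr\`i \cite{BKM}. The induction in Section 4 adapts the crystal operators and reflection functors of preprojective algebras \cite{KS,BKT}.

Section 2 collects background material. Section 3 constructs stability conditions on an arbitrary sextic. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5, and Theorem \ref{main} in Section 6.

\subsection*{Notations and conventions}
\begin{itemize}
\item The ground field is $\C$, and restrictions of complexes are derived.
\item A \emph{family of objects} is a perfect complex on a flat projective family.
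\item An object $F$ is \emph{rigid} if $\Ext^1(F,F)=0$. A perfect complex on a surface is \emph{spherical} if $\RHom(F,F)=\C\oplus\C[-2]$.
\item $\bV_n$ is the vector space of pairs $(q,c)$ of a quadratic and a cubic form in $n$ variables. The pairs defining sextics form an open set $\bS\subset\bV_5$.
\end{itemize}

\section{Preliminaries}

\subsection{Sextics and spinor sheaves}
A sextic $S$ has $\omega_S=\cO_S$ and $H^1(\cO_S)=0$. Thus $\Ext^i(F,E)=\Ext^{2-i}(E,F)^*$ for $F$ perfect and $E\in D^b(S)$. Define $v(E)=(r,d,s)\in\Z^3$ and a pairing by
\[
\chi(E(n))=3rn^2+dn+r+s,\qquad \langle v,v'\rangle=dd'/6-rs'-r's .
\]
Here $r$ is the rank and $d$ is the degree on a hyperplane section. The slope is $\mu=d/6r$.

Let $Q_S=\{q=0\}$ be the quadric containing $S$, let $\mathrm{Cl}_0\oplus\mathrm{Cl}_1$ be the Clifford algebra of $q$, and put $\Lambda=\mathrm{Cl}_0$. The cokernel $\cW$ of the Clifford multiplication $\mathrm{Cl}_0\otimes\cO_{\pP^4}(-2)\to\mathrm{Cl}_1\otimes\cO_{\pP^4}(-1)$ is a sheaf on $Q_S$ with an action of $\Lambda$. We need the following facts from \cite{Ku,Ad}.
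\begin{itemize}
\item If $Q_S$ is smooth, then $\Lambda=M_4(\C)$. Otherwise $\Lambda$ is the algebra of $2\times2$ matrices over the preprojective algebra of type $A_2$. In both cases $\Lambda$ is Frobenius.
\item The functor $N\mapsto N\otimes_\Lambda\cW$ is exact and produces maximal Cohen--Macaulay sheaves. It gives a semiorthogonal decomposition
\[
D^b(Q_S)=\langle D^b(\Lambda),\cO,\cO(1),\cO(2)\rangle .
\]
\item Write $Q_S$ as a hyperplane section of $\Gr(2,4)$, and let $U_1,U_2$ be the two spinor bundles of determinant $\cO(-1)$. Then $\cW\cong U_1^{2}\oplus U_2^{2}$, and there is an exact sequence $0\to\cW\to\cO^{16}\to\cW(1)\to0$.
\item If $Q_S$ is smooth, the simple $\Lambda$-module gives the bundle $U\cong U_1\cong U_2$. Otherwise the two simple modules give the ideal sheaves of the two kinds of planes, and $U_1,U_2$ come from the two indecomposable projectives.
\end{itemize}
We keep the same names for the restrictions to $S$, and call those coming from simple modules \emph{simple spinor sheaves}. They are reflexive, with $v$ proportional to $(1,-3,1)$.

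A general hyperplane section $B$ is a canonical curve of genus $4$, and $U_i^\vee|_B=L_1\oplus L_2$ is the sum of its two trigonal line bundles. If $Q_S$ is smooth, these are exchanged by monodromy as $B$ varies, so no subsheaf of $U^\vee$ restricts to one of them. Hence all simple spinor sheaves are $\mu$-stable.

By Serre duality on $Q_S$ and the self-injectivity of $\Lambda$, the complex $\RHom_{Q_S}(\cW,N\otimes\cW(-3))$ is concentrated in degree $3$. Therefore
\begin{equation}\label{homW}
\Hom_S(\cW,N\otimes\cW)=N,\qquad \Ext^1_S(\cW,N\otimes\cW)=0 .
\end{equation}

Let $\cL\subset D^b(S)$ be the smallest triangulated subcategory containing $\cW$ and all $\cO(n)$. We do not add direct summands.

\begin{lem}\label{L}
For $F\in\cL$ and $E\in D^b(S)$ we have $\chi(F,E)=-\langle v(F),v(E)\rangle$. Moreover $\RHom(\cW,F)$ is represented by a bounded complex of free $\Lambda$-modules of finite rank.
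\end{lem}
\begin{proof}
It suffices to treat the generators. The first claim is clear for $\cO(n)$. For $\cW$, add the identities $\chi(\cW,E)+\chi(\cW(1),E)=16\chi(E)$ and $\chi(\cW,E)-\chi(\cW(1),E)=\chi(\cW|_B,E|_B)=8d$.

The complex $\RHom(\cW,\cO(n))$ is dual, up to shift, to $R\Gamma(\cW(-n))$. On $\pP^4$ the sheaf $\cW|_S$ has a finite resolution by sums of line bundles tensored with free $\Lambda$-modules. Also, $\RHom(\cW,\cW)$ has cohomology $\Lambda$ and $\Lambda^*$. Since $\Lambda^*\cong\Lambda$, the second claim follows.
\end{proof}

\subsection{Autoequivalences}
The twist $T(E)=\Cone(R\Gamma(E)\otimes\cO\to E)$ is an autoequivalence of $D^b(S)$ \cite{ST}. The group $G$ preserves $\cL$, and acts on families of objects compatibly with base change. Put $\Theta=(T\tau)^{-3}[2]$. Since $T\tau(\cW)=\cW[1]$, we have $\Theta(\cW)=\cW[-1]$.

\begin{lem}\label{theta}
For $E\in D^b(S)$ there is a triangle $\RHom(\cW,E)\otimes_\Lambda\cW\to E\to\Theta(E)$.
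\end{lem}
\begin{proof}
This is the factorization of twists in \cite{AA}. We recall the argument because $Q_S$ may be singular. Let $i\colon S\to Q_S$ be the inclusion. If the inclusion of $\cC\subset D^b(Q_S)$ has a right adjoint $p_\cC$, put $T_\cC E=\Cone(i^*p_\cC i_*E\to E)$.

Suppose $\cC=\langle\cC_1,\cC_2\rangle$ with $\cC_2$ generated by some of $\cO,\cO(1),\cO(2)$, and let $E_2\to p_\cC i_*E\to E_1$ be the decomposition. Serre duality gives $\RHom(\cC_1,E_2(-3))=0$, so $p_{\cC_1}i_*i^*E_2=p_{\cC_1}E_2$. Hence $p_{\cC_1}i_*T_{\cC_2}E=E_1$ and $T_{\cC_1}T_{\cC_2}E=T_\cC E$. For the whole category $T_\cC=\tau^{-3}[2]$. Thus $T_{D^b(\Lambda)}(T\tau)^3\tau^{-3}=\tau^{-3}[2]$ on objects, as required.
\end{proof}

\begin{defn}
A \emph{block} is an object $P=g(\cO)$ or $P=g(\cW)$ with $g\in G$.
\end{defn}

For a block $P$ we transport the above structure by $g$. We get a functor $N\mapsto N\otimes P$ on modules over $\Lambda_P=\End(P)$, for which \eqref{homW} and Lemma \ref{L} hold. We also get an element $\Theta_P\in G$, conjugate to $T$ or $\Theta$, with $\Theta_P(P)=P[-1]$ and triangles
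\begin{equation}\label{tri}
\RHom(P,E)\otimes P\to E\to\Theta_P(E).
\end{equation}
It acts on $\Z^3$ as the reflection in $v(P)$.

\subsection{Rigid objects}

\begin{lem}\label{rigid}
\begin{enumerate}
\item \textup{(Mukai's lemma)} Let $F'\to F\to F''$ be a triangle of perfect complexes on a sextic, with $\Ext^{\le0}(F',F'')=0$. If $F$ is rigid, so are $F'$ and $F''$.
\item Two families of objects with isomorphic rigid fibres at a point are isomorphic near that point.
\item Let $\cF$ be a family of objects on a fixed projective scheme, over an integral base. If $\cF_t\cong F$ for general $t$ and $\dim\End(\cF_0)=\dim\End(F)$, then $\cF$ is constant near $0$.
\item Two families over a reduced base which are fibrewise isomorphic, with $\dim\End$ constant, are isomorphic locally on the base. Their relative $\cH om$ is locally free and commutes with base change.
\end{enumerate}
\end{lem}
\begin{proof}
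For (1) see \cite[Lemma 2.5]{BB}, whose proof uses only Serre duality. Parts (2) and (4) follow from cohomology and base change. In (3), semicontinuity gives
\[
\dim\End(F)\le\dim\Hom(\cF_0,F)\le\dim\End(\cF_0).
\]
So $\dim\Hom(\cF_0,\cF_t)$ is constant near $0$, and the identity of $\cF_0$ extends.
\end{proof}

\begin{lem}\label{pencil}
Let $F$ be a spherical object of nonzero rank on a sextic. For every hyperplane section $B$,
\[
\dim\End(F|_B)=1+\dim\Ext^1(F,F(-1)).
\]
Over a pencil of hyperplane sections these algebras form a vector bundle $\cA$ on $\pP^1$ with $H^1(\cA)=0$.
\end{lem}
\begin{proof}
The complexes $\RHom(F|_B,F|_B)$ are the fibres of the cone of
\[
\RHom(F,F(-1))\otimes\cO_{\pP^1}(-1)\to\RHom(F,F)\otimes\cO_{\pP^1}.
\]
This map vanishes in degree $0$, because the identity of $F$ is nonzero on $B$. As $F$ is rigid, $\cA$ is an extension of $\Ext^1(F,F(-1))\otimes\cO(-1)$ by $\cO$.
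\end{proof}

The lemma applies to $g(\cO)$, whose rank is nonzero because $v(g(\cO))^2=-2$.

\subsection{Sheaves of algebras on $\pP^1$}
Let $\cA$ be a vector bundle of algebras on $\pP^1$ with generic fibre $A$. By the theorems of Tsen and Wedderburn,
\[
A=\mathrm{rad}(A)\oplus\textstyle\prod_iM_{n_i}(\C(C_i))
\]
for smooth projective curves $C_i\to\pP^1$, which we call the \emph{spectral curves}. Local sections of $\cA$ are integral, so the traces and the determinants $\nu_i\colon A\to\C(C_i)$ send them to regular functions. A locally free right $\cA$-module $\cM$ of rank one therefore defines line bundles $\nu_i(\cM)$ on $C_i$. The proof below follows the usual description of the components of a stack of torsors, as in \cite{He}.

\begin{lem}\label{torsor}
Suppose $H^1(\cA)=0$. Then all $C_i$ are rational. If moreover $H^1(\cE nd_\cA\cM)=0$ and all $\nu_i(\cM)$ have degree $0$, then $\cM\cong\cA$.
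\end{lem}
\begin{proof}
The trace maps $\cA$ generically onto the direct image of $\cO_{C_i}$, so $H^1(\cO_{C_i})=0$.

Identify the generic fibre of $\cM$ with $A$. Then $\cM_p=g_p\cA_p$, where $g_p\in A^\times$ equals $1$ for all but finitely many $p$. For $a=(a_i)\in\prod\C(C_i)^\times$, let $\delta(a)\in A^\times$ have components $\mathrm{diag}(a_i,1,\dots,1)$. The bundles $\nu_i(\cM)$ are trivial. After changing the identification by some $\delta(a)$, we may thus assume that $a_p=(\nu_i(g_p))_i$ is a unit at all points over $p$.

Elementary matrices generate $\mathrm{SL}_n$, so $g_p=\delta(a_p)\prod_j(1+n_{p,j})$ with $n_{p,j}\in A$ nilpotent. Put
\[
g_p(t)=\delta\bigl(1+t(a_p-1)\bigr)\textstyle\prod_j(1+tn_{p,j}).
\]
Let $J\subset\bA^1$ be the open set where each $1+t(a_p-1)$ is a unit over $p$. It contains $0$ and $1$. In a neighbourhood of $\{p\}\times J$, the element $g_p(t)$ is an invertible section of $\cA$ away from $\{p\}\times J$. Gluing by these elements gives a family $\cM_t$ of locally free modules over $J$, with $\cM_0=\cA$ and $\cM_1=\cM$. By the two vanishing assumptions, both are isomorphic to the general $\cM_t$.
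\end{proof}

\section{Stability conditions on sextics}

Throughout this section $S$ is an arbitrary sextic. We first prove a substitute for Mukai's inequality $v^2\ge-2$.

\begin{prop}\label{BG}
Let $F$ be a $\mu$-semistable sheaf with $v(F)=(r,d,s)$ and $|\mu|\le1/2$. Then $s\le r$, and
\[
\frac sr\le\begin{cases}2|\mu|&\text{if }0<|\mu|<1/3,\\ 5/6&\text{if }|\mu|=1/3,\\ (1+6|\mu|)/4&\text{if }1/3<|\mu|<1/2.\end{cases}
\]
\end{prop}
\begin{proof}
Passing to the reflexive hull does not decrease $s$, and dualizing a reflexive sheaf preserves $s$. So we may assume that $F$ is $\mu$-stable and reflexive, with $\mu\ge0$.

Suppose $\mu<1/3$. Let $F'\subset F$ be the subsheaf generated by the global sections. Take a general hyperplane section $B$ and a general line bundle $L$ of degree $6$ on it. Following \cite{Laz}, let $K$ be the kernel of the evaluation map $\cO_S^3\to L$. It is locally free of slope $-1/3$.

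We check that $K$ is $\mu$-semistable. A rank one subsheaf of degree at least $-1$ would lie in a constant summand $\cO\subset\cO^3$, since otherwise it gives a pencil of degree at most $1$ on a curve of genus $4$. But $K$ meets this summand in $\cO(-1)$. Next, use the sequence $0\to\cO^3\to K^\vee\to L^\vee(1)\to0$. A rank one reflexive subsheaf of $K^\vee$ of degree at least $3$ has no nonzero map to either end, so it does not exist.

Hence $H^0(K\otimes F')=0$ and $3h^0(F)\le h^0(F'\otimes L)$. The bundle $F'|_B$ contains a trivial subsheaf of full rank and of colength at most $d$. Thus $3h^0(F)\le3r+d$. If $\mu>0$, then $h^2(F)=0$ and $s\le d/3$. If $\mu=0$, the same bound applies to $h^2(F)=h^0(F^\vee)$, and $s\le r$.

Suppose $1/3\le\mu<1/2$. Put $F^\dagger=F^\vee(1)$. Choose $i$ so that
\[
e=\dim\Hom(U_i^\vee,F^\dagger)=\dim\Ext^2(U_i^\vee,F)
\]
is as large as possible. As $\Hom(\cW(1),F)=0$, Lemma \ref{L} gives $2r+2s-d\le e$. Let $F''\subset F^\dagger$ be the image of $(U_i^\vee)^e$. For general $B$, the bundle $F''|_B$ contains a sum of copies of $L_1$ and $L_2$ of full rank. Since $H^0(F''(-1))=0$ and $F^\dagger$ is semistable of degree $6r-d$,
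\[
h^0(F'')\le h^0(F''|_B)\le d(F'')-r(F'')\le5r-d .
\]

We have $H^0(U_i^\vee)=H^0(L_1)\oplus H^0(L_2)$. Choose two sections which project to a basis of each summand, and let $V$ be the cokernel of the resulting map $\cO\to(U_i^\vee)^2$. The tensor product of the two Euler sequences on $\pP^1\times\pP^1$ shows that $V|_B=\Omega_{\pP^3}(2)|_B$. This bundle is stable because $B$ is not hyperelliptic \cite{PR}. So $V$ is $\mu$-stable of rank $3$ and slope $2/3$, and
\[
2e\le h^0(F'')+\dim\Hom(V,F^\dagger).
\]
The last term is zero if $\mu>1/3$, and at most $r/3$ if $\mu=1/3$. The resulting inequality $4s\le r+d+\dim\Hom(V,F^\dagger)$ gives the two remaining bounds.

Finally let $\mu=1/2$. If $F(-1)$ is a simple spinor sheaf, then $s=r$. Otherwise there are no nonzero maps between $F$ and $\cW(1)$, so $2r+2s-d\le0$ and $s\le r/2$.
\end{proof}

For $z=x+iy$ in the upper half plane $\bH$, put
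\[
Z_z(r,d,s)=dz-s-3rz^2 .
\]
Let $\Coh^x$ be the tilt of $\Coh(S)$ at slope $x$. Let $\Phi$ be the least upper semicontinuous function such that $s/r\le\Phi(\mu)$ for all $\mu$-semistable sheaves. The quantity $s/r-3\mu^2$ is invariant under $\tau$, so $\Phi(x)\le3x^2+1$.

We use the standard construction of tilt stability: \emph{on the open set $\Omega=\{3|z|^2>\Phi(x)\}$, the pairs $\sigma_z=(Z_z,\Coh^x)$ form a continuous family of stability conditions with the support property with respect to $v$.} See \cite[Section 6]{MS}, and \cite{La,LM} for singular surfaces. The construction needs only a quadratic Bogomolov inequality. Near a given $z\in\Omega$, one is obtained by bounding $\Phi$ by a parabola whose value at $x$ is less than $3|z|^2$.

We regard stability conditions up to the action of $\C$. By \cite{Br1}, those with central charge proportional to some $Z_z$ form a Hausdorff space, which maps to $\bH$ by a local homeomorphism. The functors $\tau$ and $T$ act on this space and induce $z\mapsto z+1$ and $z\mapsto-1/(3z)$ on $\bH$. These maps generate the triangle group $\Gamma$ of type $(2,6,\infty)$, with fundamental domain
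\[
\cD=\{|x|\le1/2,\ |z|^2\ge1/3\}.
\]
The charges of $\cO$, $\cW$ and $\cW(1)$ vanish at $i/\sqrt3$ and at the two corners $\mp\frac12+\frac{i}{2\sqrt3}$ respectively. We call the $\Gamma$-translates of these points \emph{holes}. The group $\Gamma$ contains the half-turn about each hole. Let $\bH^\circ$ and $\cD^\circ$ be the complements of the holes. Proposition \ref{BG} shows that $\cD^\circ\subset\Omega$.

\begin{prop}\label{cover}
The set $\Sigma=\{g\sigma_z: g\in G,\ z\in\cD^\circ\}$ is a connected covering space of $\bH^\circ$.
\end{prop}
\begin{proof}
Clearly $\tau\sigma_z=\sigma_{z+1}$. It suffices to show that $T\sigma_z=\sigma_{-1/(3z)}$ near the open arc $|z|^2=1/3$, $0<x<1/2$, for then the translates of $\sigma(\cD^\circ)$ are glued along all their edges as in $\bH^\circ$. By uniqueness of lifts we need only check the point $z$ of this arc with $x=1/6$. Let $z'=-1/(3z)=-\bar z$.

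For any point $p\in S$ we have $T(\cO_p)=I_p[1]$. The function $\mathrm{Im}\,Z_{z'}=y(d+r)$ takes its least positive value on $I_p$, and $I_p$ has no subobject of phase $1$. So $I_p$ is $\sigma_{z'}$-stable. We can therefore normalize $T^{-1}\sigma_{z'}$ to have central charge $Z_z$, with all $\cO_p$ stable of phase $1$.

We now argue as in \cite[Section 10]{Br2}. Let $E$ be a stable object of phase in $(0,1]$ which is not a skyscraper sheaf. From $\Ext^{<0}(E,\cO_p)=0$ we get $\cH^{>0}(E)=0$. From $\Ext^{\le0}(\cO_p,E)=0$ we see that $E$ has depth at least $1$ at every closed point. So $\cH^{<-1}(E)=0$ and $\cH^{-1}(E)$ is torsion free. The heart is thus the tilt of $\Coh(S)$ at a torsion pair. By positivity of $Z_z$, sheaves in the torsion class have $\mu_{\min}>x$, and sheaves in the torsion-free class have $\mu_{\max}\le x$. Hence the heart is $\Coh^x$.
\end{proof}

Fix $\sigma\in\Sigma$ over $z$. Let $\cC$ be a \emph{slice}, that is, the abelian category of $\sigma$-semistable objects of some phase $\phi$. Its classes lie in the real plane $\Pi=Z_z^{-1}(\mathbb Re^{i\pi\phi})$.

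There is a unique geodesic $\gamma$ through $z$ along which $Z(\Pi)$ remains a real line. Indeed, $Z$ identifies $\mathbb R^3$ with the real quadratic polynomials. After a M\"obius transformation, $\gamma$ is the imaginary axis, $\Pi=\{d=0\}$, and $Z_{iy}=3ry^2-s$ on $\Pi$. Let $I$ be the component of $\gamma\cap\bH^\circ$ containing $z$, lifted to $\Sigma$ through $\sigma$.

\begin{lem}\label{slice}
The category $\cC$ remains a slice along $I$. Its classes lie in the cone spanned by two vectors whose charges vanish at the two ends of $I$. If one end is a hole, then the following hold.
\begin{enumerate}
\item $\cC$ contains a block $P$ whose charge vanishes at this hole, and $N\otimes P$ is stable for every simple $\Lambda_P$-module $N$.
\item For $E\in\cC$ the evaluation $\Hom(P,E)\otimes P\to E$ is injective. Its image $\soc_PE$ satisfies $\Hom(P,E/\soc_PE)=0$.
\item Every object of $\cC$ with class proportional to $v(P)$ has the form $N\otimes P$, and $P$ is the only block among them.
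\end{enumerate}
\end{lem}
\begin{proof}
Semistability is a closed condition. Along $I$ it is also open, since the stable factors remain stable with equal phases. So the charge of a nonzero object of $\cC$ does not vanish on $I$. The formula $Z_{iy}=3ry^2-s$ gives the claim about the cone. In particular, if the charge of an object vanishes at an end of $I$, then all its stable factors have proportional classes.

(1) Applying an element of $G$, we may assume that the last part of $I$ lies in $\sigma(\cD')$, where $\cD'$ is the left or right half of $\cD^\circ$ and the hole is a vertex of this triangle. Let $E$ be $\cO$, a simple spinor sheaf, or a simple spinor sheaf twisted by $\cO(1)$, according to the vertex. Since $E$ is reflexive and $\mu$-stable, $E[1]$ is stable of phase $1$ on the vertical ray above the hole.

The triangle is convex. So wherever $E$ is semistable in $\cD'$, its stable factors have proportional classes, and they remain its stable factors nearby. By connectedness $E$ is stable on all of $\cD'$. Take for $P$ the appropriate shift of $\cO$, $\cW$ or $\cW(1)$.

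(2) By (1), each stable factor of $P$ is both a subobject and a quotient of $P$. A nonzero kernel of the evaluation would thus receive a nonzero map from $P$. Both assertions now follow from \eqref{homW}.

(3) A stable object $E$ with class proportional to $v(P)$ has $\chi(P,E)>0$, so it is a stable factor of $P$. Hence $E=\soc_PE$ for every object with such a class. A block among these objects is of the same kind as $P$, since the two kinds of holes are not $\Gamma$-equivalent, and so it has the same class. This settles the case of semisimple $\Lambda_P$. Otherwise the block is $(N_1^2\oplus N_2^2)\otimes P$ for nonisomorphic indecomposable modules $N_1,N_2$ of length two. These are the two projectives, so the block is $P$.
\end{proof}

Call $\sigma$ \emph{generic} if no two nonproportional vectors of $\Z^3$ have charges on the same real line. Such points are dense in $\Sigma$. A geodesic through a generic point contains at most one hole.

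\begin{cor}\label{rankone}
On a smooth sextic of Picard rank $1$, every spherical object is $g(\cO)$ or $g(U)$ for some $g\in G$.
\end{cor}
\begin{proof}
Bridgeland's component $\mathrm{Stab}^\dagger(S)$ modulo $\widetilde{\GL}{}_2^+(\mathbb R)$ is a connected covering of the complement in $\bH$ of the zeros of the classes $(r,6k,s)$ of square $-2$ \cite{Br2}. Such a zero is $k/r+i/(|r|\sqrt3)$. If it lies in $\cD$, then $|r|\le2$ and it is a hole. So this covering is $\Sigma$.

By \cite[Corollary 6.9]{BB}, every spherical object is stable for some point of $\mathrm{Stab}^\dagger(S)$, which we may take generic. Now apply Lemma \ref{slice}.
\end{proof}

The two cases are distinguished by the class, since $v(g(U))$ is divisible by $2$ and $v(g(\cO))$ is not.

\section{Cohomology of spherical objects}

We will show that the Harder--Narasimhan (HN) factors of $g(\cO)$ are multiples of blocks. The difficulty is that the simple spinor sheaves on a singular quadric need not be perfect and do not deform to nearby sextics. We must show that they do not occur as separate HN factors.

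Fix a slice $\cC$ for which both ends of $I$ are holes, with blocks $P_1,P_2$. We abbreviate $\Lambda_{P_i}$, $\Theta_{P_i}$ and $\soc_{P_i}$ to $\Lambda_i$, $\Theta_i$ and $\soc_i$. There are no nonzero maps between $P_1$ and $P_2$. The rays in the cone spanned by $v(P_1)$ and $v(P_2)$ can be ordered in two ways. The \emph{$i$-filtration} of an object of $\cC$ is its HN filtration for the order in which $P_i$ is lowest.

\begin{lem}\label{reflect}
$\Theta_i$ is an exact equivalence from $\{E\in\cC:\Hom(E,P_i)=0\}$ to $\{E\in\cC:\Hom(P_i,E)=0\}$. It takes the $i$-filtration of $E$ to the $(3-i)$-filtration of $\Theta_iE$, and there is an exact sequence
\begin{equation}\label{refl}
0\to E/\soc_iE\to\Theta_iE\to\Ext^1(P_i,E)\otimes P_i\to0 .
\end{equation}
\end{lem}
\begin{proof}
If $\Hom(E,P_i)=0$, then $\RHom(P_i,E)$ lies in degrees $0$ and $1$. So \eqref{tri} and Lemma \ref{slice}(2) give \eqref{refl}. Also $\Hom(P_i,\Theta_iE)=\Ext^{-1}(P_i,E)=0$. The dual argument applies to $\Theta_i^{-1}$.

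The factors of the $i$-filtration of an object in the first category stay in that category. The same holds for the $(3-i)$-filtration in the second category. Since $\Theta_i$ reverses the orientation of $\Pi$, it exchanges the two orders, and hence the two filtrations.
\end{proof}

\begin{defn}
The zero object is \emph{tame}. Inductively, a rigid object $M\in\cC$ is tame if there is an exact sequence
\begin{equation}\label{tame}
0\to M'\to M\to P_j^n\to0
\end{equation}
with $n>0$, $M'$ tame and $\Hom(M',P_j)=0$. We define \emph{cotame} objects by reversing the arrows.
\end{defn}

Tame and cotame objects lie in $\cL$.

\begin{lem}\label{crystal}
If $M$ is tame, then for $i=1,2$ the module $\Hom(P_i,M)$ is free and $M/\soc_iM$ is tame. An object is tame if and only if it is cotame. If $\Hom(M,P_i)=0$, then $M$ is tame if and only if $\Theta_iM$ is.
\end{lem}
\begin{proof}
We start with an observation. Suppose $M\in\cC\cap\cL$ has $\Hom(M,P_i)=0$ and $\Hom(P_i,M)$ free. Then $\Ext^1(P_i,M)$ is free. Indeed, by Lemma \ref{L} it has a finite free resolution, and $\Lambda_i$ is a finite-dimensional self-injective algebra.

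We prove the first claim by induction, using \eqref{tame}. If $j\ne i$, then $\Hom(P_i,M)=\Hom(P_i,M')$, and $M/\soc_iM$ is an extension of $P_j^n$ by $M'/\soc_iM'$.

If $j=i$, the extension class is a map of free modules $\partial\colon\Lambda_i^n\to\Ext^1(P_i,M')$. As $M$ is rigid, we may take $\partial$ general, by Lemma \ref{rigid}(2). Then $\partial$ is split injective or split surjective. So $\Hom(P_i,M)\cong\Hom(P_i,M')\oplus\ker\partial$ is free, and $M/\soc_iM$ is an extension of a power of $P_i$ by $M'/\soc_iM'$.

In both cases $M/\soc_iM$ is rigid by Mukai's lemma, and $\Hom(M'/\soc_iM',P_j)=0$. Hence $M/\soc_iM$ is tame.

A nonzero tame object contains some $P_i$. So the first claim shows by induction that tame objects are cotame. The dual argument gives the converse. The last claim follows from \eqref{refl}, the observation, and their duals.
\end{proof}

\begin{lem}\label{wall}
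Let $M\in\cC\cap\cL$ be rigid and $i\in\{1,2\}$. Then $M$ is tame if and only if every factor of its $i$-filtration is a multiple of a block.
\end{lem}
\begin{proof}
We use induction on $|Z(M)|$, which takes a discrete set of values by the support property. By symmetry let $i=1$. Assume that $M\neq0$ satisfies one of the two conditions.

Suppose $\Hom(M,P_1)\ne0$. By Lemma \ref{slice}(3) or the dual of Lemma \ref{crystal}, the last factor of the $1$-filtration is a power of $P_1$. The kernel $M'$ of the map onto it is rigid, and each condition holds for $M$ exactly when it holds for $M'$. So the induction applies. If $\Hom(P_2,M)\ne0$, we pass to $M/\soc_2M$ in the same way.

Suppose both groups vanish. Since $\chi(M,M)>0$, we have $\chi(P_1,M)>0$ or $\chi(P_2,M)>0$. Accordingly $\Theta_1M$ or $\Theta_2^{-1}M$ is a rigid object of $\cC\cap\cL$ with smaller $|Z|$. Apply the induction hypothesis to its $2$-filtration, and use Lemmas \ref{reflect} and \ref{crystal}.
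\end{proof}

\begin{prop}\label{HN}
For $F=g(\cO_S)$ and generic $\sigma\in\Sigma$, every HN factor of $F$ is a multiple of a block.
\end{prop}
\begin{proof}
The object $F$ is stable on a nonempty open subset of the connected space $\Sigma$. So it suffices to show that near any $\sigma_0\in\Sigma$ the assertion holds for all generic points or for none.

For $\sigma$ close to $\sigma_0$, the HN filtration of $F$ refines the one for $\sigma_0$. On a $\sigma_0$-factor $M$ it is the HN filtration inside the slice $\cC$ containing $M$, taken with respect to $Z_\sigma$. This follows from the support property, as in \cite[Lemma 2.7]{BB}.

Suppose the assertion holds for one generic $\sigma$ near $\sigma_0$. Then each such $M$ lies in $\cL$ and is rigid by Mukai's lemma. The geodesic of $\cC$ contains a hole. If it contains only one, then $M$ is a multiple of a block whose stable factors have proportional classes, so $M$ stays semistable near $\sigma_0$. If it contains two, then the half-turns about them produce holes on both sides of $\sigma_0$. In that case the filtration of $M$ at any nearby generic point is its $1$- or $2$-filtration, and Lemma \ref{wall} applies.
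\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix a generic $z\in\cD$. For each hole, record the translates of $\cD$ crossed by the geodesic segment from $z$ to that hole. As in Lemma \ref{slice}(1), this gives a word $g'$, independent of $S$, such that $g'(\cO)$ or $g'(\cW)$ is $\sigma_z$-semistable on every sextic. By Lemma \ref{slice}(3), all semistable blocks arise in this way up to shift.

The shift which places such a block in $\Coh^x$ is also independent of $S$. Its parity is determined by the class. Moreover, having cohomology only in degrees $-1$ and $0$ at a general point of $S$ is an open condition on $S$, and blocks have nonzero rank.

We claim that the phases and classes of the $\sigma_z$-HN factors of $F=g(\cO_S)$ do not depend on $S$. Let $F_{j-1}\to F_j\to M_j$ be the HN triangles on a sextic $S_0$. By Proposition \ref{HN}, each $M_j$ extends to a family over $\bS$ of semistable objects of constant phase. Since $\Ext^2(M_j,F_{j-1})=\Hom(F_{j-1},M_j)^*=0$, the extension classes extend one after another to a neighbourhood of $S_0$. The resulting family is $g(\cO)$ near $S_0$, by Lemma \ref{rigid}(2). As $\bS$ is connected, the claim follows.

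In particular, if $F\cong\cO[n]$ on one sextic, then this holds on all of them. This proves the second assertion. For the first, we may now assume that $F$ is never a shift of $\cO$.

Choose $m$ with $\cH^j(F)=0$ for $j\ge m$, and put $F'=T^nF$. The cone of $F\to F'$ is an iterated extension of shifts of $\cO$. So $\cH^j(F')=\cO^{a_j}$ for $j\ge m$. The sheaf $\cO$ is $\sigma_z$-stable, and all sheaves have HN phases in $(-1,1]$. Hence the nonzero objects $\cO^{a_j}[-j]$ with $j>m$ are HN factors of $F'$. Given two sextics and a common $m$, these $a_j$ therefore agree.

We show that the differential $H^0(\cH^j(F'))\to H^2(\cH^{j-1}(F'))$ of the hypercohomology spectral sequence is injective for $j>m$. A nonzero element of its kernel gives a map $\cO[-j]\to F'$ which is nonzero on $\cH^j$. Let $b\ge j$ be the top degree of $F'$, and choose $F'\to\cO[-b]$ surjective on $\cH^b$. The composite is a nonzero element of $\Ext^{j-b}(F',F')$. As $F'$ is spherical, $j=b$ and the composite is invertible. Then $F'$, and hence $F$, is a shift of $\cO$, a contradiction.

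Thus $h^{j+2}(F')=a_j-a_{j+1}$ for $j>m$. Since $h^i(F)=h^{i+n}(F')$, taking $n$ large finishes the proof.
\end{proof}

\section{Restriction to canonical curves}

Fix $g\in G$ and write $F_S=g(\cO_S)$. We have $\Ext^1(F_S,F_S(-1))=H^1(g^{-1}\tau^{-1}g(\cO_S))$. So Theorem \ref{A} and Lemma \ref{pencil} show that $\dim\End(F_S|_B)$ is the same for all sextics $S$ and all hyperplane sections $B$. Lemma \ref{rigid}(3) then gives:

\begin{lem}\label{constant}
Let $S_t$ be a family of sextics over an integral base, with a common hyperplane section $B$. If the objects $F_{S_t}|_B$ are isomorphic to each other for general $t$, then they form a locally constant family over the whole base.
\end{lem}

\begin{proof}[Proof of Theorem \ref{B}]
Let $B=S\cap\{x_0=0\}$. Substitute $tx_0$ for $x_0$ in the equations of $S$. For $t\ne0$ we get a surface isomorphic to $S$ by a map fixing $B$. For $t=0$ we get the cone over $B$, which is a sextic. By Lemma \ref{constant}, $F_S|_B$ is isomorphic to the restriction from the cone.
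\end{proof}

Denote this object by $F_B$. Using the cones, the $F_B$ form a family over the open set in $\bV_4$ of smooth curves on smooth quadrics. Let $\bB$ be the open subset where the trace form of $\End(F_B)$ has maximal rank. Over $\bB$, the centres of the semisimple quotients of these algebras define a finite \'etale cover $\Xi\to\bB$. Its fibre is the set of isomorphism classes of indecomposable summands of $F_B$.

The cover is equivariant for the connected group generated by $\GL_4$, the rescalings of $q$ and $c$, and the substitutions $c\mapsto c+\ell q$. Consider a pencil of hyperplane sections of a sextic whose general member is in $\bB$. By Theorem \ref{B} and Lemma \ref{rigid}(4), the spectral curves of the bundle $\cA$ of Lemma \ref{pencil} are the components of the pullback of $\Xi$.

\begin{prop}\label{spectral}
Every component of $\Xi$ has degree $1$, or is the double cover parametrizing the rulings of the quadric $\{q=0\}$.
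\end{prop}
\begin{proof}
Let $\Xi'$ be a component of degree $k$. Its branch divisor in $\bV_4$, with the multiplicities of the Riemann--Hurwitz formula, is defined by a semi-invariant of some bidegree $(m,n)$ in $(q,c)$. This semi-invariant has weight $\det^{(2m+3n)/4}$, so it has degree $(2m+3n)/4$ on a pencil of hyperplane sections of a sextic.

Restriction to a hyperplane maps $\bV_5$ linearly onto $\bV_4$. By generic smoothness, for a general sextic the pencil meets the components of the branch divisor transversally at general points. The spectral curves are rational by Lemmas \ref{pencil} and \ref{torsor}. Hence
\begin{equation}\label{RH}
(2m+3n)/4\le2k-2 .
\end{equation}

We next show that $m\ge2k-2$. The algebraic closure of $\C(c)$ in $\C(\Xi')$ defines an intermediate cover. It is equivariant, because the group is connected and there are finitely many intermediate covers. Its branch polynomial depends only on $c$ and is invariant under $c\mapsto c+\ell q$, so it is constant. As $\bV_4$ is simply connected, the intermediate cover is trivial. Thus $\Xi'$ is irreducible over a general fixed $c$, and by Bertini's theorem also over a general pencil of quadrics $q$. Riemann--Hurwitz gives $m\ge2k-2$.

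Now fix a nondegenerate $q$. The orthogonal group of $q$ permutes the components of $\Xi'$ over $q$ transitively, so there are one or two. If there is one, a general pencil of cubics gives $n\ge2k-2$, and \eqref{RH} forces $k=1$. If there are two, then $n\ge2k-4$ and $\Xi'$ factors through the cover of rulings. The branch polynomial is then divisible by $(\det q)^{k/2}$, so $m\ge2k$. Now \eqref{RH} gives $10k-12\le8k-8$, that is, $k=2$.
\end{proof}

\section{Classification of exceptional objects}

From now on $Q$ is singular and $E\in D^b(X)$ is exceptional. By Serre duality $\RHom(E,E(-1))=\C[-3]$. So the restriction of $E$ to every hyperplane section is spherical.

The stack of complexes without negative self-extensions is algebraic \cite{Li}, and $\Ext^2(E,E)=0$. Hence there is an irreducible \'etale neighbourhood $Y_0\to\bV_6$ of the equations of $X$, parametrizing smooth threefolds, over which $E$ extends to a family of exceptional objects.

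Put $Y=Y_0\times\GL_6$. A point $y\in Y$ gives, by change of coordinates, a threefold $X_y$ with an exceptional object. Let $S_y=X_y\cap\{x_5=0\}$, and let $\cE_y$ be the spherical object obtained by restriction. The maps $Y\to\bV_6$ and $e\colon Y\to\bV_5$ given by the equations of $X_y$ and $S_y$ are smooth. Hyperplane sections of a smooth complete intersection have isolated singularities, and quadrics of corank at least $2$ have codimension $3$. So $S_y$ is a sextic outside a subset of codimension at least $2$.

Let $D_0\subset Y$ be the divisor where the quadric of $S_y$ is singular. The next lemma is the only place where we use that $Q$ is singular.

\begin{lem}\label{mono}
The divisor $D_0$ is irreducible. So is its generically double cover parametrizing the two families of planes on the quadric of $S_y$.
\end{lem}
\begin{proof}
Each fibre of $D_0\to Y_0$ is a hypersurface in $\GL_6$. The general fibre is irreducible, since it corresponds to the hyperplanes tangent to a smooth quadric fourfold. The two families of planes on a tangent section correspond to those on the fourfold. So the cover is pulled back from the double cover of $Y_0$ defined by the square root of the discriminant. As $Q$ has rank $5$ and $Y_0$ is \'etale over $\bV_6$, the discriminant has a simple zero on $Y_0$. Hence it is not a square.
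\end{proof}

By the Noether--Lefschetz theorem \cite[Chapter 3]{Vo}, a very general hyperplane section $S_*$ of $X$ has Picard rank $1$.

\begin{prop}\label{type}
$E|_{S_*}\cong g(\cO)$ for some $g\in G$.
\end{prop}
\begin{proof}
Otherwise $E|_{S_*}\cong g(U)$ by Corollary \ref{rankone}, and then $\cE_y\cong g(U)$ for general $y$. Work over the strict henselization of $Y$ at the generic point of $D_0$. There the quadric fourfold becomes $\Gr(2,4)$. We have three families $\cE$, $g(U_1)$ and $g(U_2)$ of spherical objects with isomorphic generic fibres. The special fibre $S_0$ is smooth. The two families of planes cut out on it classes $f_1,f_2$ with $f_i^2=0$ and $f_1f_2=3$, whose sum is the hyperplane class.

Given two of these families $\cF,\cF'$, choose a map $\cF\to\cF'$ which is generically an isomorphism. Its cone is supported on $S_0$. It defines a class $\kappa\in K_0(S_0)$, unique modulo the class of $\cF|_{S_0}$. So
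\[
n(\cF,\cF')=c_1(\kappa)\cdot(f_1-f_2)
\]
is a well-defined integer, and it is additive under composition.

The skew form defining the hyperplane gives a map $U_1\to U_2$. Its determinant is the Pfaffian, which is a uniformizer, and its cokernel is $\cO_{S_0}(-f_i)$ for one $i$. The functors $T$ and $\tau$ change $c_1(\kappa)$ only by multiples of $f_1+f_2$. Hence $n(g(U_1),g(U_2))=\pm3$.

By Lemma \ref{mono}, some Galois automorphism exchanges $U_1$ with $U_2$ and $f_1$ with $f_2$. It fixes $\cE$, so $n(\cE,g(U_1))=-n(\cE,g(U_2))$. Then $\pm3=2n(\cE,g(U_2))$, which is absurd.
\end{proof}

Fix such a $g$, and write $F_S=g(\cO_S)$ as before. Call $y\in Y$ \emph{standard} if $S_y$ is a sextic and $\cE_y\cong F_{S_y}$. The standard points form a nonempty open set by Lemma \ref{rigid}(2).

Every $y$ with $S_y$ smooth of Picard rank $1$ is standard. Indeed, $v(\cE_y)$ is not divisible by $2$, so $\cE_y\cong g'(\cO)$ for some $g'$. Then $g'(\cO)\cong g(\cO)$ on a general sextic, and Theorem \ref{A} applies.

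\begin{prop}\label{codim}
The nonstandard points have codimension at least $2$ in $Y$.
\end{prop}
\begin{proof}
Suppose they contain an irreducible divisor $D$. Its image $e(D)$ contains no smooth surface of Picard rank $1$. So its closure is a hypersurface $\mathfrak D\subset\bV_5$. For the same reason the orbit of $e(D)$ under $\GL_5$, rescalings and $c\mapsto c+\ell q$ is not dense, so $\mathfrak D$ is invariant. Let $y\in D$ be general, with $S=S_y$ and $e(y)=(q,c)$. Near $y$ the nonstandard locus is $e^{-1}(\mathfrak D)$. We will show that $y$ is standard.

\smallskip
\emph{Step 1.} Call a linear form $\ell$ \emph{special} if all pairs $(q+\ell q_1,c+\ell c_2)$ lie in $\mathfrak D$. We claim that the special forms have codimension at least $2$.

Let $\xi$ be the conormal vector of $\mathfrak D$ at $(q,c)$. Special forms lie in the proper linear subspace of those $\ell$ for which $\xi$ kills all $(\ell q_1,\ell c_2)$. If the claim fails, the special forms are exactly those vanishing at some point $p$, and $\xi(q',c')=a\,q'(p)+b\,c'(p)$. The invariance of $\mathfrak D$ gives
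\[
b\,q(p)=b\,c(p)=0,\qquad a\,dq_p+b\,dc_p=0 .
\]
So $Q_S$ or $S$ is singular. If $Q_S$ is singular, then $\mathfrak D=\{\det q=0\}$. A general hyperplane through $p$ cuts $Q_S$ in a quadric of rank at least $3$, which extends to a smooth quadric. If $Q_S$ is smooth, then $\mathfrak D$ consists of singular surfaces. A general hyperplane through $p$ cuts $S$ in a reduced curve on a smooth quadric surface, and such a curve lies on a smooth sextic by Bertini's theorem. In both cases this hyperplane is not special, a contradiction.

It also follows that restriction to a hyperplane maps $\mathfrak D$ dominantly to $\bV_4$. Otherwise $\mathfrak D$ would be a union of fibres, and by invariance every form would be special.

\smallskip
\emph{Step 2.} Let $B=S\cap\{\ell=0\}$ with $\ell$ not special. We claim that $\cE_y|_B\cong F_S|_B$.

Move $y$ to a general nearby point of its fibre under $e$. This does not change $\cE_y$, by rigidity. Now $X_y$ is a general threefold with hyperplane section $S$. As $\ell$ is not special, the surface $S_t=X_y\cap\{x_5=t\ell\}$ is not in $\mathfrak D$ for general $t$. So it corresponds to a standard point, and $F_{S_t}|_B\cong\cE_y|_B$. The claim follows from Lemma \ref{constant}.

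\smallskip
\emph{Step 3.} Take a general pencil of hyperplanes in $\pP^4$. By Step 1 none of its members is special, and its general member cuts $S$ in a curve from $\bB$. Let $\Delta\subset Y$ be a smooth curve through $y$ whose other points are standard. We obtain a family of curves $B$ over $\pP^1\times\Delta$, and sheaves
\[
\cA=\cE nd(F|_B),\qquad \cM=\cH om(F|_B,\cE|_B)
\]
on $\pP^1\times\Delta$. By Step 2 and Lemma \ref{rigid}(4), $\cM$ is a locally free $\cA$-module of rank one. It is trivial on the fibres over $\Delta\setminus\{y\}$. We claim that its restriction $\cM_y$ has degree $0$ on every spectral curve of $\cA_y$.

Let $\Xi'$ be a component of $\Xi$. Near the generic point of $\pP^1\times\{y\}$ it defines a locally free quotient algebra of $\cA$. Let $\nu$ be the determinant of multiplication on this quotient. Sections of $\cA$ are integral and the base is normal, so $\nu$ extends to a multiplicative polynomial map $\cA\to\cO$ on all of $\pP^1\times\Delta$. The line bundle $\nu(\cM)$ is trivial on the general fibre, hence has degree $0$ on $\pP^1\times\{y\}$. This degree is a positive multiple of the sum of the degrees of $\cM_y$ on the spectral curves coming from $\Xi'$.

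By Proposition \ref{spectral} there is only one such curve, unless $\Xi'$ is the cover of rulings and $Q_S$ is singular. (For smooth $Q_S$, the cover of rulings is branched at two members of the pencil.) In the remaining case $D=D_0$, and there are two curves, labelled by the families of planes on $Q_S$. The degree is then a function of $y$, the pencil and a family of planes. These triples form an irreducible variety by Lemma \ref{mono}, and the function is constant on a dense open subset. So the two degrees are equal, and both vanish.

\smallskip
\emph{Step 4.} Lemma \ref{pencil}, applied to $F_S$ and $\cE_y$, gives $H^1(\cA_y)=H^1(\cE nd_{\cA_y}\cM_y)=0$. By Lemma \ref{torsor}, $\cM_y\cong\cA_y$. So $\cM_y$ has a section which is an isomorphism on every member of the pencil.

The sheaf $\cM_y$ is the degree $0$ cohomology of the cone of
\[
\RHom(F_S,\cE_y(-1))\otimes\cO_{\pP^1}(-1)\to\RHom(F_S,\cE_y)\otimes\cO_{\pP^1}.
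\]
Subsheaves of $\cO(-1)^n$ have no $H^0$ and quotients have no $H^1$. So every section of $\cM_y$ comes from a morphism $F_S\to\cE_y$. The members of the pencil cover $S$, so the morphism we obtain is an isomorphism. Thus $y$ is standard, a contradiction.
\end{proof}

\begin{prop}\label{cone}
$g(\cO_S)\cong\cO_S(k)[n]$ for some $k,n$ and all sextics $S$.
\end{prop}
\begin{proof}
Let $(X',E')$ be a general member of the family over $Y_0$. By Proposition \ref{codim}, $E'|_S\cong F_S$ for every member $S$ of a general pencil of hyperplane sections. Choose coordinates so that the base curve is $B=X'\cap\{x_0=x_5=0\}$. Substitute $(ax_0,x_1,\dots,x_4,bx_0)$ in the equations of $X'$. This gives a family of sextics $S_{a,b}$ over $\bA^2$, all containing $B$. The fibre $S_0$ over the origin is the cone over $B$, and the other fibres map isomorphically to the members of the pencil.

The group $\C^*$ acts by $(a,b,x_0)\mapsto(ta,tb,t^{-1}x_0)$, and the family $\cF=g(\cO)$ is equivariant. Over $\bA^2\setminus\{0\}$ it differs from the pullback of $E'$ by an equivariant line bundle on the base, that is, by a character. Twist $\cF$ to remove this character.

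By Lemma \ref{constant}, for $p\in B$ the cohomology sheaves of $\cF|_{\{p\}\times\bA^2}$ are locally free. They are equivariantly trivial away from the origin, hence everywhere. So $\C^*$ acts trivially on the derived fibres of $F=F_{S_0}$ at all points of $B$.

Cover $S_0$ by the affine cone $V_0=\Spec R$, where $R=\bigoplus_{j\ge0}H^0(\cO_B(j))$, and by the complement $V_1=\Spec_B\bigoplus_{j\le0}\cO_B(j)$ of the vertex. The action gives the grading by $j$. By the previous paragraph and the graded Nakayama lemma, $F|_{V_1}$ is the equivariant pullback of $F|_B$. So restriction from $V_1$ to $V_0\cap V_1$ is an isomorphism on the parts of $\RHom(F,F)$ of degree $j\le0$. The Mayer--Vietoris sequence gives
\[
\RHom_{S_0}(F,F)_j=\RHom_R(M,M)_j\qquad(j\le0),
\]
where $M$ is the minimal complex of graded free $R$-modules representing $F|_{V_0}$.

The same formula for $\cO$ shows that $H^2(\cO_{S_0})$ has positive degree. So does $\Ext^2(F,F)$, by the trace map. Therefore $\RHom_R(M,M)_j$ is zero for $j<0$ and is $\C$ for $j=0$.

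Let $j_1\le j_2$ be the least and greatest degrees of generators of $M$. The part of $\Hom_R^\bullet(M,M)$ of degree $j_1-j_2$ is nonzero, and its differential vanishes by minimality. Hence $j_1=j_2$, and $M$ has a single generator. So $F$ is a shifted line bundle on $V_0$. The same then holds on $V_1$, where $F$ is pulled back from $B$.

Being a shifted line bundle is an open condition. Thus $F_S\cong\cO_S(k)[n]$ on some sextic of Picard rank $1$, and on all sextics by Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{type} and \ref{cone}, after a twist and a shift we have $E|_{S_*}\cong\cO$. So $E$ is a line bundle near the ample divisor $S_*$, hence outside a finite set.

Let $p\in X$, and let $S$ be a general hyperplane section through $p$. It is a smooth sextic. The cohomology sheaves of $E|_S$ are rigid by Mukai's lemma, and a nonzero sheaf of finite length on $S$ is not rigid. So $E|_S$ is a sheaf. Its torsion has finite length and is rigid, so it vanishes. Thus $E|_S$ is a line bundle tensored with the ideal of a finite subscheme. This subscheme is empty because $\chi(E|_S,E|_S)=2$. Hence $E$ is a line bundle at every $p$, and $E\cong\cO_X$.

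For all $a,b$ we have $\RHom(\cO_X(a),\cO_X(b))\ne0$, in degree $0$ if $a\le b$ and in degree $3$ if $a>b$. So there is no exceptional pair when $Q$ is singular. When $Q$ is smooth, $(U_1|_X,\cO_X)$ is an exceptional pair \cite{KP}.
\end{proof}

\begin{rem}
For smooth $Q$ the double cover in Lemma \ref{mono} can split over $Y_0$. This happens for the spinor bundles and their mutations through $\cO_X$, which is why the argument does not apply to them.
\end{rem}

\end{document}
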